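\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{defi}[thr]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\ex}{ex}

\title{Short proofs of two theorems on regular graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cambie, de Joannis de Verclos and Kang showed that a regular graph of odd order $n$ and degree greater than $2n/5$ has at least $n^2/300$ triangles. We derive this, with a better constant, from one inequality on the common neighbourhood of two vertices.
We also give a short proof of their formula for the regular Tur\'an numbers of odd cycles. Neither proof relies on any outside result.
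\end{abstract}

\section{Introduction}\label{sec:intro}

By Mantel's theorem~\cite{Man07}, the densest triangle-free graphs are bipartite. A regular graph of odd order and positive degree is never bipartite, so for such graphs one expects odd cycles to appear at a lower density. This is measured by the following parameter, due to Cambie, de Joannis de Verclos and Kang~\cite{CJK} and, in terms of edges, to Gerbner, Patk\'os, Tuza and Vizer~\cite{GPTV}.

\begin{defi}
The {\em regular Tur\'an number} $\ex_r(n,H)$ is the largest $k$ for which some $k$-regular graph on $n$ vertices has no subgraph isomorphic to $H$.
\end{defi}

Our purpose is to simplify the proofs of the two theorems stated in the introduction of~\cite{CJK}. The first settles, for large $n$, a conjecture of Caro and Tuza~\cite{CT}.

\begin{thr}\label{thr:cycles}
Let $\ell\ge 2$ and $n\ge(2\ell+1)^4$. Then
$$\ex_r(n,C_{2\ell-1})=\begin{cases}
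\frac n2 & \mbox{for even $n$,}\\
2\floor{\frac{n}{2\ell+1}} & \mbox{for odd $n$.}
\end{cases}$$
\end{thr}

In~\cite{CJK} this is stated for $\ell\ge3$ and sufficiently large $n$. The proof there combines theorems of H\"aggkvist~\cite{Hag82}, Voss and Zuluaga~\cite{VZ77} and Liu and Ma~\cite{LM18} with a decomposition along cutvertices. Results that force bipartiteness from the minimum degree alone~\cite{Hag82,YP} give the upper bound for large odd $n$ only when $\ell\le5$, since their threshold never drops below $n/6$. In Section~\ref{sec:cycles} we argue directly for all $\ell$, using a spanning forest and one extremal odd cycle.

The second theorem says that triangles appear in quadratic number as soon as the degree exceeds $2\floor{n/5}$. It was proved in~\cite{CJK} with the bound $n^2/300$, and it underlies the classification of $3$-chromatic forbidden graphs given there.

\begin{thr}\label{thr:triangles}
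Every $k$-regular graph of odd order $n$ with $k>2\floor{\frac n5}$ has at least $\frac{k^2}{36}>\frac{n^2}{225}$ triangles.
\end{thr}

For $2n/5<k<n/2$ and $n\ge10^9$, the exact minimum is $k(3k-n-1)/4$. This was shown by He, Hou, Ma and Xie~\cite{HHMX}, extending work of Lo~\cite{Lo09}, through a long stability analysis. The shortest earlier proof of a quadratic bound that we know is the one in~\cite{CJK}. It sets aside the vertices that lie in many triangles. Three separate arguments then exclude triangles, $5$-cycles and longer odd cycles from what remains, and a fourth extends the resulting bipartition to the whole graph. In Section~\ref{sec:triangles} we keep the opening step and the final count of that proof, and replace all four arguments by a single observation: among vertices in few triangles, {\em having a common neighbour is an equivalence relation}.

Sections~\ref{sec:cycles} and~\ref{sec:triangles} are independent of each other. Both use the following parity fact, as does~\cite{CJK}.

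\begin{lem}\label{lem:parity}
Let $G$ be $k$-regular of odd order. Then $k$ is even, and for every partition $V(G)=X\cup Y$ at least $k/2$ edges have both ends in the same part.
\end{lem}

\begin{proof}
The degree sum is even, so $k$ is even. We may assume $|X|>|Y|$. Summing degrees over each part gives $2e(X)-2e(Y)=k(|X|-|Y|)\ge k$, where $e(\cdot)$ counts the edges inside a set.
\end{proof}

\section{Regular graphs without a given odd cycle}\label{sec:cycles}

Throughout this section, $M=2\ell+1\ge5$ and $n\ge M^4$. The forbidden cycle is $C_{M-2}$.

\subsection{The constructions}

For even $n$, take $K_{n/2,n/2}$. For odd $n$ we recall the construction of~\cite{CJK}. Write $n=Mx+y$ with $0\le y<M$, so that $x>y$. Take stable sets $S_1,\dots,S_M$ whose sizes are consecutive terms of the periodic sequence
$$x,\quad x+y,\quad x,\quad x-y,\quad x,\quad x+y,\quad\dots,$$
starting at the first term if $\ell$ is odd and at the second if $\ell$ is even. The sizes add up to $n$, and
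$$|S_{i-1}|+|S_{i+1}|=2x\ \ (1<i<M),\qquad |S_1|=|S_M|,\qquad |S_1|+|S_2|=|S_M|+|S_{M-1}|=2x+y.$$
Join $S_i$ completely to $S_{i+1}$ for $1\le i<M$, and place an $(|S_1|-y)$-regular bipartite graph between $S_1$ and $S_M$. The result is $2x$-regular. It is homomorphic to $C_M$, so it has no $C_{M-2}$.

\subsection{The upper bound}

Two ingredients below are standard. Lengthening a cycle inside a dense bipartite subgraph is a common device; see~\cite{YP}, and~\cite[Lemma~3.1]{ES20} for a relative of Claim~\ref{claim:few}. Counting neighbours on a shortest odd cycle is the usual route to the theorem of Andr\'asfai, Erd\H{o}s and S\'os on odd girth~\cite{AES74}.

\begin{proof}[Proof of Theorem~\ref{thr:cycles}]
Suppose that $G$ is a $k$-regular graph on $n$ vertices with no $C_{M-2}$, and that $k$ exceeds the stated value. Then $k>2n/M$, where for odd $n$ we use that $k$ is even. In particular,
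\begin{equation}\label{eq:k}
k>2M^3\qquad\mbox{and}\qquad k-M^2>k/2>n/M.
\end{equation}
Call an edge {\em bad} if it lies on an odd cycle of length less than $M$, and {\em good} otherwise. Let $H$ be the spanning subgraph formed by the good edges.

\begin{claim}\label{claim:few}
The minimum degree of $H$ is greater than $k-M^2$.
\end{claim}

\begin{proof}
Otherwise some vertex $x$ is joined by bad edges to a set $B$ of $M^2$ vertices. By~\eqref{eq:k}, the bipartite graph between $B$ and $V(G)\setminus B$ has at least $M^2(k-M^2)>Mn$ edges. Repeatedly deleting vertices of degree less than $M$ from it leaves a nonempty subgraph $J$ of minimum degree at least $M$.

Choose $b\in B\cap V(J)$ and an odd cycle $C$ through $xb$ of length $m\le M-2$. Greedily build a path in $J$ that starts at $b$, has length $M-2-m$, and meets $C$ only in $b$. This is possible because fewer than $M$ vertices are ever in use. The path has even length, so it ends at some $b'\in B$. Replacing the edge $bx$ of $C$ by this path and the edge $b'x$ gives a $C_{M-2}$, a contradiction.
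\end{proof}

If $n$ is even, then $k>n/2$, so every edge lies in a triangle and is bad. This contradicts Claim~\ref{claim:few}. From now on $n$ is odd.

\begin{claim}\label{claim:exists}
Some odd cycle of $G$ contains a good edge.
\end{claim}

\begin{proof}
By Claim~\ref{claim:few} and~\eqref{eq:k}, $H$ has fewer than $M$ components. So a maximal spanning forest of $H$ extends to a maximal spanning forest $F$ of $G$ by adding fewer than $M$ bad edges. The set $Z$ of ends of these added edges spans fewer than $2M^2<k/2$ edges of $G$. Colour $F$ properly with two colours. By Lemma~\ref{lem:parity}, $G$ has a monochromatic edge $xy$ with $x\notin Z$. It forms an odd cycle with the path from $x$ to $y$ in $F$, and the first edge of that path is good.
\end{proof}

Let $C=v_0v_1\dots v_{m-1}$, with indices modulo $m$, be a shortest odd cycle containing a good edge. Subject to this, choose it with the fewest bad edges. The definition of a good edge gives $m\ge M$. Put $G'=G$ if all edges of $C$ are good, and $G'=H$ otherwise. Either way, a cycle obtained by closing an arc of $C$ with edges of $G'$ contains a good edge.

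\begin{claim}\label{claim:two}
The cycle $C$ has no chord in $G'$. If distinct vertices $v_i,v_j$ have a common neighbour in $G'$, then $i-j\equiv\pm2\pmod m$.
\end{claim}

\begin{proof}
A chord in $G'$ and the even arc between its ends would form a shorter odd cycle with a good edge. This also settles the second statement when the common neighbour lies on $C$. A common neighbour outside $C$ closes the odd arc between $v_i$ and $v_j$ to an odd cycle with a good edge. By minimality, that arc has length $m-2$.
\end{proof}

Suppose that all edges of $C$ are good. Since $m$ is odd and at least $5$, Claim~\ref{claim:two} shows that every vertex of $G$ has at most two neighbours on $C$. Hence $Mk\le mk\le2n$, a contradiction.

So we may assume that $v_0v_1$ is bad. Then $v_0$ and $v_2$ have no common neighbour in $H$. Indeed, $v_1$ is not one, any other vertex of $C$ would give a chord in $H$, and a vertex outside $C$ could replace $v_1$ and reduce the number of bad edges. Among the $(m+1)/2$ vertices
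$$v_2,\ v_6,\ v_{10},\ \dots,\ v_{2m}=v_0,$$
only the first and the last have indices that differ by $\pm2$ modulo $m$. By Claim~\ref{claim:two}, their neighbourhoods in $H$ are therefore pairwise disjoint. Thus $(M+1)(k-M^2)\le 2n<Mk$, that is, $k<M^3+M^2$. This contradicts~\eqref{eq:k}.
\end{proof}

\section{Supersaturation of triangles in regular graphs}\label{sec:triangles}

Write $t(u)$ for the number of triangles containing $u$, which is also the number of edges inside $N(u)$.

\begin{lem}\label{lem:pair}
If vertices $u,v$ of a $k$-regular graph of order $n$ have exactly $c$ common neighbours, then
$$t(u)+t(v)\ge c\,(3k-n-c).$$
\end{lem}

\begin{proof}
Let $W=N(u)\cap N(v)$ and $U=N(u)\cup N(v)$. Only $n-2k+c$ vertices lie outside $U$, so every vertex has at least $3k-n-c$ neighbours in $U$. Hence at least $c(3k-n-c)$ ordered pairs $(w,z)\in W\times U$ are adjacent. Each such edge $wz$ lies inside $N(u)$ or inside $N(v)$. If it is counted twice, then both its ends are in $W$, so it lies inside both.
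\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:triangles}]
As $k$ is even, $k/2\ge\floor{n/5}+1\ge(n+1)/5$. So $n\le 5k/2-1$, which gives $k^2/36>n^2/225$ and $3k-n\ge k/2+1$.

Call a vertex $x$ {\em light} if $t(x)<k/4$. If at least $k/3$ vertices are not light, then there are at least $\frac13\cdot\frac k3\cdot\frac k4=\frac{k^2}{36}$ triangles. We may therefore assume that every vertex has more than $2k/3$ light neighbours.

\begin{claim}\label{claim:gap}
Two light vertices have either no common neighbour or more than $k/2$ of them.
\end{claim}

\begin{proof}
If they had $c$ common neighbours with $1\le c\le k/2$, then Lemma~\ref{lem:pair} would give
\[
\frac k4+\frac k4>c\left(\frac k2+1-c\right)\ge\frac k2.\qedhere
\]
\end{proof}

Two subsets of a neighbourhood, each of size more than $k/2$, must intersect. By Claim~\ref{claim:gap}, having a common neighbour is thus an equivalence relation on the light vertices.

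Take adjacent light vertices $u$ and $v$, with equivalence classes $A$ and $B$ respectively. They have at most $t(u)<k/4$ common neighbours, hence none, so $A\ne B$. In other words, no vertex has neighbours in both $A$ and $B$. Moreover, $A$ contains all light neighbours of $v$, and $B$ contains all light neighbours of $u$, so $|A|,|B|>2k/3$.

Let $X$ be the set of vertices with no neighbour in $A$, and let $Y$ be its complement. Vertices of $Y$ have no neighbour in $B$. So two vertices in the same part both avoid a set of more than $2k/3$ vertices, and the number of their common neighbours exceeds
$$2k-\left(n-\frac{2k}3\right)>\frac k6.$$
By Lemma~\ref{lem:parity}, at least $k/2$ edges lie inside $X$ or inside $Y$. Each is in more than $k/6$ triangles, so there are more than $\frac13\cdot\frac k2\cdot\frac k6=\frac{k^2}{36}$ triangles.
\end{proof}

\section{Conclusion}

For odd $n$, the upper bound in Section~\ref{sec:cycles} uses regularity only through Lemma~\ref{lem:parity}. The same argument therefore shows that a $C_{2\ell-1}$-free graph of order $n\ge(2\ell+1)^4$ and minimum degree greater than $2n/(2\ell+1)$ can be made bipartite by deleting fewer than $2(2\ell+1)^2$ edges, namely the monochromatic edges inside $Z$. The corresponding statement in~\cite{CJK} allows $\ell^3$ edges. Its explicit threshold on $n$ is also of order $\ell^4$, with a smaller constant than ours.

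We have not determined the best constant in Theorem~\ref{thr:triangles}. The exact value $k(3k-n-1)/4$ for $2n/5<k<n/2$ was conjectured in~\cite{CJK} for every odd $n$, whereas~\cite{HHMX} requires $n\ge10^9$. Since Lemma~\ref{lem:pair} holds for all orders, it may help with the remaining cases.

\end{document}
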